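# A short proof of explosive growth for constrained Hastings–Levitov aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Berestycki–Silvestri growth theorem for constrained Hastings–Levitov aggregation. We compare the two ends of the attachment interval, path by path, with two sums of independent random variables, and apply Chernoff's bound. The original statement needs a correction at very small times, where $\log n$ must be replaced by $\log(nt)$. We prove the corrected statement on the whole original time range, with no upper time limit and a smaller exceptional probability. We also prove the uncorrected statement on every time range $[t_n,T]$ on which it is true.

## 1. The model and previous work

Fix $n\ge1$. For $x\in\mathbb R$, the map $F_x(z)=x+\sqrt{(z-x)^2-1/n}$ grows a vertical slit of height $n^{-1/2}$ at $x$ in the upper half-plane $\mathbb H$. The cluster $\mathcal K^{(n)}_k$ is the closure of $\mathbb H\setminus\Phi_k(\mathbb H)$, where $\Phi_k=F_{x_1}\circ\dots\circ F_{x_k}$. Under $\Phi_k^{-1}$ it corresponds to an interval $[-L^{(n)}_k,R^{(n)}_k]$, of length $\lambda^{(n)}_k$. In the constrained model of [1], $x_1=0$ and, given the past, $x_{k+1}$ is uniform on this interval.

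Set $R^{(n)}_0=L^{(n)}_0=0$ and write $x_{j+1}=R^{(n)}_j-U_j\lambda^{(n)}_j$, where $U_0,U_1,\dots$ are independent and uniform on $[0,1]$. The parameter $n$ only fixes the unit of length. Omitting the superscript when $n=1$, we have

$$
R^{(n)}_k=R_k/\sqrt n,\qquad L^{(n)}_k=L_k/\sqrt n,\qquad \mathcal K^{(n)}_k=\mathcal K_k/\sqrt n. \tag{1}
$$

When $n=1$, the map $F_x^{-1}$ moves a real point at distance $y$ from $x$ to distance $\sqrt{y^2+1}$ on the same side. Therefore

$$
R_{j+1}=R_j+g(U_j\lambda_j),\qquad L_{j+1}=L_j+g((1-U_j)\lambda_j),\qquad \lambda_j=R_j+L_j, \tag{2}
$$

where

$$
g(y)=\sqrt{y^2+1}-y=\frac1{y+\sqrt{y^2+1}}\qquad(y\ge0).
$$

### The known result

The main theorem of Berestycki and Silvestri [1, Theorem 1.1] states the following. For all $\varepsilon,T>0$ there is $c>0$ such that, for large $n$,

$$
\mathbb P\left(\sup_{t\in[t_n,T]}\left|\frac{R^{(n)}_{\lfloor nt\rfloor}}{\sqrt{t\log n}}-\frac12\right|\le\varepsilon\right)\ge1-e^{-c(\log n)^2}, \tag{$\star$}
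$$

where $t_n=(\log n)^9/n$. The same is stated for $L$, and hence for $\lambda$ with limit $1$.

Their proof divides time at the stopping times when $\lambda$ grows by a factor $1+\delta$. It divides the interval into moving dyadic pieces, applies Freedman's martingale inequality to each piece in each period, and treats the pieces nearest the endpoints separately. It then sums and inverts the estimates on the stopping times, and repeats the argument to pass from $\lambda$ to $R$ and $L$.

I know of no other proof. The chain $\lambda_k$ has asymptotically zero drift, and laws of large numbers for classes of such chains are proved in [3, 4]. We do not use those results.

### A necessary correction

With $t_n=(\log n)^9/n$, as printed in the arXiv version of [1], **statement $(\star)$ is false**. This follows from the scaling (1) alone:

- With parameter $n$ and time $t=1$, it gives $R_n/\sqrt{n\log n}\to1/2$ in probability.
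- With parameter $n^2$ and time $t=1/n$, it gives $R_n/\sqrt{n\log n}\to1/\sqrt2$ in probability.

The error enters in the upper bound on the doubling time in [1]. That argument counts every dyadic scale up to $\sqrt{T\log n}$, although scales larger than the current interval receive no particles. The conclusion of $(\star)$ at each fixed $t>0$ is correct, as we shall see.

## 2. Results

Put $a_0=0$ and $a_k=\sqrt{k\log k}$ for $k\ge1$.

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is $c>0$ such that, for all large $m$,*

$$
\mathbb P\left(\left|\frac{W_k}{a_k}-1\right|\le\varepsilon\ \text{ for all }k\ge m\text{ and all }W\in\{2R,2L,\lambda\}\right)\ge1-e^{-ca_m}.
$$

In the normalisation of [1], this reads as follows.

**Corollary 2.** *Let $\varepsilon\in(0,1)$ and $n\ge n_0(\varepsilon)$. With probability at least $1-e^{-(\log n)^{9/2}}$, the following hold for all $W\in\{2R,2L,\lambda\}$:*

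$$
\left|\frac{W^{(n)}_{\lfloor nt\rfloor}}{\sqrt{t\log(nt)}}-1\right|\le\varepsilon\qquad\text{for all }t\ge\frac{(\log n)^9}{n}, \tag{3}
$$

$$
\left|\frac{W^{(n)}_{\lfloor nt\rfloor}}{\sqrt{t\log n}}-1\right|\le\varepsilon\qquad\text{for all }t\in[n^{-\varepsilon},n^{\varepsilon}]. \tag{4}
$$

*Moreover, fix $T>0$ and any sequence $t_n\in[(\log n)^9/n,T]$. Then $(\star)$ holds for every $\varepsilon>0$ if and only if $\log t_n/\log n\to0$.*

**What is new.** The main contribution is the proof in Section 3. It needs no dyadic decomposition, doubling times or martingales, and it treats $R$, $L$ and $\lambda$ together. The corrected normalisation, the unbounded time range and the improved probability bound all come from this one argument. Section 5 also gives a short derivation of the diameter theorem [1, Theorem 1.2].

The recursion (2), and the observation that its drift carries a logarithm, are from [1]. Step 1 below is a discrete form of the usual comparison argument for differential equations.

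## 3. Proof of Theorem 1

The second formula for $g$ shows that $g$ is decreasing, that $0<g\le1$, that $g(y)\sim1/(2y)$ as $y\to\infty$, and that

$$
g(y)\le s\,g(sy)\qquad(s\ge1,\ y\ge0). \tag{5}
$$

Replace the random length $\lambda_j$ in (2) by its predicted value $a_j$, keeping the same $U_j$:

$$
X_k=\sum_{j=0}^{k-1}g(U_ja_j),\qquad Y_k=\sum_{j=0}^{k-1}g((1-U_j)a_j).
$$

Each is a sum of independent $[0,1]$-valued variables, and the two have the same law. The following deterministic lemma shows that it suffices to control these sums.

**Lemma 3.** *Let $\delta\in(0,1)$, and let $k$ be such that $D:=\delta^2a_k\ge1$. Suppose that*

$$
|X_j-a_j/2|\le D\quad\text{and}\quad|Y_j-a_j/2|\le D\qquad\text{for all }j\le k. \tag{6}
$$

*Then $|R_k-a_k/2|\le16\delta a_k$ and $|L_k-a_k/2|\le16\delta a_k$.*

*Proof.* **Step 1: a lower bound on the length.** We show by induction that $\lambda_j\ge X_j+Y_j-4D$ for $j\le k$. This is clear for $j=0$. If $\lambda_j\le a_j$, then at the next step $\lambda$ gains at least as much as $X+Y$, because $g$ is decreasing. If $\lambda_j>a_j$, then (6) and $g\le1\le D$ give

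$$
\lambda_{j+1}>a_j\ge X_j+Y_j-2D\ge X_{j+1}+Y_{j+1}-4D.
$$

This completes the induction. Using (6) again,

$$
\lambda_j\ge a_j-6D\qquad(j\le k). \tag{7}
$$

**Step 2: an upper bound on each end.** Consider the steps $j<k$ with $\lambda_j\le6\delta a_k$. They form an initial segment $\{0,\dots,i\}$, so their total contribution to $R_k$ is

$$
R_{i+1}\le\lambda_i+1\le7\delta a_k.
$$

At every other step $j<k$ we have $6D<\delta\lambda_j$, so (7) gives $a_j\le(1+\delta)\lambda_j$. By (5) and monotonicity,

$$
g(U_j\lambda_j)\le(1+\delta)\,g\big((1+\delta)U_j\lambda_j\big)\le(1+\delta)\,g(U_ja_j).
$$

Summing, and using $X_k\le(\frac12+\delta^2)a_k$, we get

$$
R_k\le7\delta a_k+(1+\delta)X_k\le\left(\tfrac12+10\delta\right)a_k.
$$

By symmetry the same bound holds for $L_k$.

**Step 3: subtract.** By (7) and Step 2, $R_k=\lambda_k-L_k\ge(\frac12-16\delta)a_k$, and likewise for $L_k$. ∎

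Now take $\delta=\varepsilon/32$. It remains to show that (6) is very likely.

**The means.** As $j\to\infty$,

$$
\mathbb E\,g(U_ja_j)=\frac1{a_j}\int_0^{a_j}g(y)\,dy\sim\frac{\log a_j}{2a_j}\sim\frac14\sqrt{\frac{\log j}{j}}\sim\frac{a_{j+1}-a_j}{2}.
$$

Summing gives $\mathbb EX_j\sim a_j/2$. Since $a_j$ increases to infinity, for all large $k$ we have $D\ge1$ and

$$
\max_{j\le k}|\mathbb EX_j-a_j/2|\le D/2. \tag{8}
$$

In particular, $\mathbb EX_j\le a_k$ for $j\le k$.

**The fluctuations.** We use Chernoff's bound [2] in the following form. If $S$ is a sum of independent $[0,1]$-valued variables and $\mathbb ES\le\mu$, then

$$
\mathbb P\big(|S-\mathbb ES|\ge2\theta\mu\big)\le2e^{-\theta^2\mu}\qquad(0\le\theta\le1).
$$

Indeed, $e^{\pm\theta x}\le1+(\pm\theta+\theta^2)x$ on $[0,1]$, so $\mathbb Ee^{\pm\theta(S-\mathbb ES)}\le e^{\theta^2\mu}$, and Markov's inequality applies.

Apply this to $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$ with $\mu=a_k$ and $\theta=\delta^2/4$, so that $2\theta\mu=D/2$. Put $c=\theta^2/2$. By (8), for all large $k$,

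$$
\mathbb P\big(\text{(6) fails for }k\big)\le4k\,e^{-2ca_k}\le k^{-2}e^{-ca_k}.
$$

For large $m$, the sum of these bounds over $k\ge m$ is at most $e^{-ca_m}$. Outside an event of that probability, Lemma 3 gives $|2R_k/a_k-1|\le\varepsilon$ and $|2L_k/a_k-1|\le\varepsilon$ for all $k\ge m$. Averaging gives the bound for $\lambda_k$. This proves Theorem 1. ∎

## 4. Proof of Corollary 2

Apply Theorem 1 with a small $\eta=\eta(\varepsilon)$ in place of $\varepsilon$, and with $m=\lfloor(\log n)^9\rfloor$. For large $n$ we have $ca_m\ge(\log n)^{9/2}$. Also $a_{\lfloor nt\rfloor}/\sqrt n\sim\sqrt{t\log(nt)}$, uniformly in $t\ge(\log n)^9/n$. By (1), this proves (3) with $2\eta$ in place of $\varepsilon$.

The ratio of the two normalisations is

$$
\frac{\sqrt{t\log(nt)}}{\sqrt{t\log n}}=\sqrt{1+\frac{\log t}{\log n}}. \tag{9}
$$

For $t\in[n^{-\varepsilon},n^\varepsilon]$, it lies in $[\sqrt{1-\varepsilon},\sqrt{1+\varepsilon}\,]\subset(1-\varepsilon,1+\varepsilon)$. So (4) follows if $\eta$ is small enough.

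If $\log t_n/\log n\to0$, then $[t_n,T]\subset[n^{-\varepsilon},n^\varepsilon]$ for large $n$, and (4) implies $(\star)$. Conversely, suppose that $(\star)$ holds for every $\varepsilon$. Comparing it with (3) at $t=t_n$ shows that (9) tends to $1$, that is, $\log t_n/\log n\to0$. ∎

## 5. The diameter of the cluster

This section is not needed for the main theorem. It replaces the Brownian motion argument of [1, Section 3] by a comparison of logarithmic capacities. We use the following classical facts [5, Chapter 5].

- Logarithmic capacity is monotone under inclusion.
- Two compact sets have the same capacity if there is a conformal map between their exteriors of the form $z+O(1)$ at infinity.
- A segment of length $\ell$ has capacity $\ell/4$, and a filled ellipse with semi-axes $p,q$ has capacity $(p+q)/2$.
- A connected compact set of diameter $d$ has capacity at least $d/4$.

**Proposition 4.** *For every $k\ge1$ and $\alpha\in(0,\pi/2)$,*

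$$
\max_{z\in\mathcal K_k}\operatorname{Im}z\le\sqrt k
\qquad\text{and}\qquad
\lambda_k\cos\alpha-2\sqrt k\cot\alpha\le\operatorname{diam}\mathcal K_k\le\lambda_k.
$$

*Proof.* If $w^2=z^2-1$, then

$$
2(\operatorname{Im}w)^2=|z^2-1|-\operatorname{Re}(z^2-1)\le2(\operatorname{Im}z)^2+2.
$$

So each $F_x$ increases $(\operatorname{Im}z)^2$ by at most $1$. The $j$th particle is the image of a slit of height $1$ under $j-1$ such maps. This proves the height bound.

Let $K$ be the union of $\mathcal K_k$ and its mirror image in $\mathbb R$. By induction, $\Phi_k$ maps $\mathbb R\setminus[-L_k,R_k]$ bijectively onto $\mathbb R\setminus\{0\}$. By reflection it extends to a conformal map from $\mathbb C\setminus[-L_k,R_k]$ onto $\mathbb C\setminus K$, with $\Phi_k(z)=z+O(1/z)$ at infinity. Hence $K$ is connected and has capacity $\lambda_k/4$. This gives

$$
d:=\operatorname{diam}\mathcal K_k\le\operatorname{diam}K\le\lambda_k.
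$$

On the other hand, $K$ lies in a rectangle of width $d$ and height $2\sqrt k$. That rectangle lies in an ellipse with semi-axes $d/(2\cos\alpha)$ and $\sqrt k/\sin\alpha$. Comparing capacities gives $\lambda_k\le d/\cos\alpha+2\sqrt k/\sin\alpha$, which is the lower bound. ∎

Since $\sqrt k=o(a_k)$ and $\alpha$ can be fixed arbitrarily small, Theorem 1 and the bounds (3) and (4) also hold for $W_k=\operatorname{diam}\mathcal K_k$. In particular, for fixed $t>0$,

$$
\frac{\operatorname{diam}\mathcal K^{(n)}_{\lfloor nt\rfloor}}{\sqrt{t\log n}}\to1\quad\text{in probability},
$$

and $\mathcal K^{(n)}_{\lfloor nt\rfloor}$ has height at most $\sqrt t$. This contains [1, Theorem 1.2].
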